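\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\qm}{{\q\langle m\rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dd}{\textsl{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt minus 0pt}

\title{Symmetric invariants of Takiff algebras, one layer at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
Throughout, $\q$ is a Lie algebra of finite dimension $n$ over an algebraically closed field $\bbk$ of
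characteristic zero. Its $m$-th {\it Takiff algebra\/} is
\[
  \qm=\q\otimes\bbk[\eps]/(\eps^{m+1})=\q\oplus\q\eps\oplus\dots\oplus\q\eps^m ,
\]
and $\qm^u$ stands for the ideal $\q\eps\oplus\dots\oplus\q\eps^m$. Panyushev and Yakimova~\cite{PY}
found a general condition under which $\qm$ inherits from $\q$ a polynomial ring of symmetric invariants.
We give a short proof of their theorem that uses only linear algebra, unique factorisation and the
Nullstellensatz.

For semisimple $\q$, the result is due to Takiff~\cite{Ta} if $m=1$, and to Ra\"is and Tauvel~\cite{RT} for
all $m$. Macedo and Savage~\cite{MS} extended it to several nilpotent variables, and Arakawa and
Premet~\cite{AP} to a class of centralisers of nilpotent elements. Representations other than the
coadjoint one are treated in \cite{Pa} and, for reductive groups, in \cite{LSS}. The theorem of \cite{PY}
reads as follows. An open subset of a vector space is {\it big\/} if its complement has codimension at
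least two.

\begin{thm}[{\cite[Theorems 0.1 and 2.2]{PY}}]   \label{thm:intro}
Suppose that $\bbk[\q^*]^\q$ is freely generated by homogeneous polynomials $f_1,\dots,f_l$, where
$l=\ind\q$, and that the set\/ $\Omega_{\q^*}$ on which their differentials are linearly independent is big.
Let $m\ge 1$. Then
\begin{itemize}
\item[\sf (i)] $\bbk[\qm^*]^{\qm^u}$ is freely generated by $n+ml$ homogeneous polynomials;
\item[\sf (ii)] $\bbk[\qm^*]^{\qm}$ is freely generated by $(m+1)l=\ind\qm$ homogeneous polynomials,
whose differentials are again linearly independent on a big open subset.
\end{itemize}
\end{thm}

\noindent
The generators are listed in Theorem~\ref{thm:main}. In \cite{PY}, $\q$ is assumed to be algebraic. We do
not need this; when it holds, the corresponding connected groups have the same invariants as their Lie
algebras.

We know of two earlier proofs, and both deal with the whole of $\qm^u$ at once. The one given in
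\cite{PY}, like that of \cite{AP}, bounds the transcendence degree of the invariants by means of orbit
dimensions. It then appeals to \cite[Theorem 1.1]{PPY}, a version of a theorem of Skryabin, to see that the
expected generators generate an algebraically closed subalgebra. That theorem carries most of the
difficulty: it is proved by induction on the degree, using differential forms and an analysis of a minimal
algebraic relation. The second proof, outlined in \cite[Remark 2.7]{PY}, rests on Igusa's lemma. It
requires one to show that the general fibre of the expected quotient map is a single orbit of the
unipotent group $\exp(\qm^u)$, which is usually not commutative.

Our observation is that it suffices to understand the last layer $\q\eps^m$. This ideal acts by translations
on one block of variables and fixes all the others. Finding its invariants is therefore a problem of linear
algebra over a field of rational functions, followed by the cancellation of a denominator
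(Proposition~\ref{prop:layer}). The answer reduces $m$ to $m-1$, so that a single induction yields the
generators in both {\sf (i)} and {\sf (ii)}. No criterion for algebraic closedness, bound on transcendence
degree, or description of orbits is involved. The facts that we need from \cite{RT} are proved along the
way. In Section~\ref{sect:big}, which is not part of the proof, we show that bigness is also necessary for
the description of the $\qm^u$-invariants.

{\sl \underline{Notation}.}
The coadjoint action is written as $x{\cdot}\eta$. A polynomial $P$ is $x$-invariant if its derivative along
the vector field $\eta\mapsto x{\cdot}\eta$ is zero. The {\it index\/} $\ind\q$ is the least codimension of the
subspaces $\q{\cdot}\eta\subset\q^*$; it is attained on a dense open subset of $\q^*$. For a tuple
$F=(F_1,\dots,F_l)$ and a multi-index $\alpha$, we put $F^\alpha=F_1^{\alpha_1}\cdots F_l^{\alpha_l}$.

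\section{Preliminaries on Takiff algebras}
\label{sect:prelim}

\noindent
Put $A=\bbk[\eps]/(\eps^{m+1})$. Extend the pairing of $\q^*$ and $\q$ by $A$-bilinearity and take the
coefficient of $\eps^m$. This identifies $\qm^*$ with $\q^*\otimes A$, whose elements we write as
\[
   \eta=\eta_0+\eta_1\eps+\dots+\eta_m\eps^m, \qquad \eta_j\in\q^* .
\]
(Thus $\eta_j$ pairs with $\q\eps^{m-j}$; it is denoted by $\xi_{m-j}$ in \cite{PY}.) The identity
$\langle x{\cdot}\eta,y\rangle=-\langle\eta,[x,y]\rangle$ persists over $A$, so the coadjoint action of $\qm$
is the $A$-bilinear extension of that of $\q$.

Let $R_j$ be the ring of polynomial functions of $\eta_0,\dots,\eta_j$, so that
\[
   \bbk[\q^*]=R_0\subset R_1\subset\dots\subset R_m=\bbk[\qm^*] .
\]
Reduction modulo $\eps^m$ respects the action. Hence $\qm$ preserves $R_{m-1}$ and acts on it through
the usual action of $\qm/\q\eps^m=\q\langle m-1\rangle$.

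Take any $f_1,\dots,f_l\in\bbk[\q^*]^\q$. Let $J$ be the Jacobian matrix of the map
$f=(f_1,\dots,f_l):\q^*\to\bbk^l$, and let $\Omega_{\q^*}$ be the open set where $J$ has rank $l$.
Following \cite{RT}, evaluate $f$ at $\eta\in\q^*\otimes A$ and expand:
\[
   f(\eta)=\sum_{j=0}^m F^j(\eta)\,\eps^j, \qquad F^j=(F^j_1,\dots,F^j_l).
\]
Reducing modulo $\eps^{j+1}$, we see that $F^j_i$ lies in $R_j$ and is the same for all $m\ge j$. In
particular, $F^0=f(\eta_0)$. If $f_i$ is homogeneous, then so is $F_i^j$, of the same degree.

\begin{lm}[Ra\"is--Tauvel]   \label{lm:RT}
The polynomials $F_i^j$ are $\qm$-invariant. For $j\ge 1$, there are polynomial maps $H^j$ such that
\begin{equation}   \label{eq:affine}
   F^j(\eta)=J(\eta_0)\,\eta_j+H^j(\eta_0,\dots,\eta_{j-1}).
\end{equation}
\end{lm}
\begin{proof}
The invariance of $f$ means that $J(\eta)(x{\cdot}\eta)=0$ for $x\in\q$ and $\eta\in\q^*$. This is a
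polynomial identity, so it also holds for $x\in\q\otimes A$ and $\eta\in\q^*\otimes A$. There its left-hand
side is the derivative of $\sum_j F^j\eps^j$ along $x{\cdot}\eta$, which proves the first claim. The second
is Taylor's formula:
\[
  f(\eta)\equiv f(\eta_0+\dots+\eta_{j-1}\eps^{j-1})+\eps^jJ(\eta_0)\,\eta_j \pmod{\eps^{j+1}} . \qedhere
\]
\end{proof}

\section{The last layer and the symmetric invariants}
\label{sect:main}

\noindent
In this section, we assume that $l=\ind\q$ and that $\Omega_{\q^*}$ is big. The invariants $f_i$ are not
required to be homogeneous or to generate $\bbk[\q^*]^\q$.

\begin{prop}   \label{prop:layer}
For $m\ge 1$, the polynomials $F_1^m,\dots,F_l^m$ are algebraically independent over $R_{m-1}$, and the
ring of\/ $\q\eps^m$-invariants in $R_m$ is $R_{m-1}[F_1^m,\dots,F_l^m]$.
\end{prop}
\begin{proof}
By Section~\ref{sect:prelim}, the elements of $R_{m-1}[F_1^m,\dots,F_l^m]$ are $\q\eps^m$-invariant.
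Conversely, let $P\in R_m$ be a $\q\eps^m$-invariant.

{\it Step 1: linear algebra.} Let $K$ be the field of fractions of $R_{m-1}$. We regard $\eta_0$ as a fixed
vector of $\q^*\otimes K=K^n$, and $P$ as a polynomial over $K$ in the variable $\eta_m\in K^n$. Since
\[
    (x\eps^m){\cdot}\eta=(x{\cdot}\eta_0)\,\eps^m \qquad (x\in\q),
\]
the derivative of $P$ along each of the constant vectors $x{\cdot}\eta_0\in K^n$ is zero. These vectors
lie in $\Ker J(\eta_0)$. The rank over $K$ of a polynomial matrix is the largest rank of its values. Hence
their span has dimension $n-\ind\q=n-l$, and so does $\Ker J(\eta_0)$, because
$\Omega_{\q^*}\ne\varnothing$. Thus $P$ has zero derivative along all of $\Ker J(\eta_0)$.

By \eqref{eq:affine}, $F^m$ is an affine function of $\eta_m$ with linear part $J(\eta_0)$, of rank $l$.
We can therefore complete $F_1^m,\dots,F_l^m$ to a system of affine coordinates on $K^n$. In particular,
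they are algebraically independent over $K$. The directions of the remaining $n-l$ coordinate axes lie in
$\Ker J(\eta_0)$, so $P$ does not involve those coordinates. That is, $P\in K[F_1^m,\dots,F_l^m]$.

{\it Step 2: the denominator.} Write
\begin{equation}   \label{eq:denom}
    b\,P=\sum_\alpha c_\alpha\,(F^m)^\alpha ,
\end{equation}
where $b\ne 0$ and the $c_\alpha$ lie in $R_{m-1}$, and no irreducible polynomial divides all of them.
Assume that $b$ has an irreducible factor $p$, and choose $\beta$ with $p\nmid c_\beta$. The irreducible
hypersurface $\{p=0\}\subset(\q^*)^m$ meets the open set $\{c_\beta\ne 0\}$, and it meets the big open
set $\{\eta_0\in\Omega_{\q^*}\}$. Hence it has a point $(\eta_0,\dots,\eta_{m-1})$ lying in both. Fix this point
and let $\eta_m$ run over $\q^*$. The left-hand side of \eqref{eq:denom} remains zero, while $F^m$ takes
every value in $\bbk^l$, by \eqref{eq:affine}. So all the $c_\alpha$ vanish at the chosen point, which is
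false for $c_\beta$. Therefore $b$ is a constant.
\end{proof}

\begin{thm}   \label{thm:main}
Let $f_1,\dots,f_l\in\bbk[\q^*]^\q$, where $l=\ind\q$, and suppose that\/ $\Omega_{\q^*}$ is big. For
$m\ge 1$, the $ml$ polynomials $F_i^j$ with $j\ge 1$ are algebraically independent over $R_0$, and
\begin{itemize}
\item[\sf (i)] $\bbk[\qm^*]^{\qm^u}=R_0\,[F_i^j\mid 1\le i\le l,\ 1\le j\le m]$;
\item[\sf (ii)] $\bbk[\qm^*]^{\qm}=R_0^{\,\q}\,[F_i^j\mid 1\le i\le l,\ 1\le j\le m]$;
\item[\sf (iii)] the differentials of the $F_i^j$ with $1\le i\le l$ and $0\le j\le m$ are linearly independent
precisely on the big open set\/ $\Omega_{\qm^*}=\{\eta\mid\eta_0\in\Omega_{\q^*}\}$, and\/
$\ind\qm=(m+1)l$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i), (ii)} \ Put $\h_m=\qm^u$ in case {\sf (i)} and $\h_m=\qm$ in case {\sf (ii)}. Then
$\h_m\supset\q\eps^m$ and $\h_m/\q\eps^m=\h_{m-1}$, where $\h_0$ is $0$ or $\q$, respectively. By
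Proposition~\ref{prop:layer}, every $\h_m$-invariant has the form $\sum c_\alpha(F^m)^\alpha$ with
$c_\alpha\in R_{m-1}$. Since the $F_i^m$ are invariant, an element $x\in\h_m$ takes such a sum to
$\sum(x{\cdot}c_\alpha)(F^m)^\alpha$. By algebraic independence, this is zero if and only if
$x{\cdot}c_\alpha=0$ for all $\alpha$. Hence
\[
    R_m^{\,\h_m}=R_{m-1}^{\,\h_{m-1}}\,[F_1^m,\dots,F_l^m] .
\]
Induction on $m$ gives {\sf (i)} and {\sf (ii)}, together with the algebraic independence over $R_0$.

{\sf (iii)} \ By \eqref{eq:affine}, the Jacobian matrix of $(F^0,\dots,F^m)$ with respect to
$(\eta_0,\dots,\eta_m)$ is block lower triangular, and each diagonal block is $J(\eta_0)$. If
$\eta_0\in\Omega_{\q^*}$, its rows are independent; if not, its first $l$ rows are already dependent.
The rows annihilate $\qm{\cdot}\eta$, so this subspace has codimension at least $(m+1)l$ for generic
$\eta$. Thus $\ind\qm\ge(m+1)l$. For the reverse inequality, take $\eta=\eta_0$ with
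$\dim\q{\cdot}\eta_0=n-l$. Then $\qm{\cdot}\eta=(\q{\cdot}\eta_0)\otimes A$ has codimension $(m+1)l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The ring $R_0$ is freely generated by the $n$ coordinates of $\eta_0$, that is, by a basis of
$\q\eps^m\subset\bbk[\qm^*]$. By hypothesis, $R_0^{\,\q}$ is freely generated by $F_1^0,\dots,F_l^0$, and
all the $F_i^j$ are homogeneous. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
Once $\qm^*$ is identified with $\q^*\otimes A$, nothing specific to the coadjoint representation is used.
The same proof describes the invariants of $\qm$ and $\qm^u$ on $V\otimes A$ for any finite-dimensional
$\q$-module $V$ satisfying the analogous hypotheses, with $l$ the least codimension of $\q{\cdot}v$ in
$V$. For the adjoint representation, compare \cite[Theorem 11.1]{Pa}.
\end{rmk}

\begin{rmk}
The ingredients have precedents. For $m=1$ and basic invariants of an algebraic group, the statement of
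Proposition~\ref{prop:layer} is due to Panyushev \cite[Introduction and \S\,7]{Pa}. That an abelian ideal
acts by translations is a standard tool for semi-direct products, see e.g.\ \cite[Lemma 2.2]{Ya}. Step~2
excludes poles by surjectivity, which is also the idea behind Igusa's lemma; here it is only needed for an
affine-linear map. A passage from $m-1$ to $m$ occurs in the work of Ra\"is on vector fields that
annihilate the invariants \cite[1.3]{Ra}. What we add is that the argument for an abelian ideal applies to
the last layer for every $m$, with $R_{m-1}$ as the ring of coefficients, and that this alone determines both
rings of invariants.
\end{rmk}

\section{On the necessity of bigness}
\label{sect:big}

\noindent
In Proposition~\ref{prop:layer}, Step~1 only needs $\Omega_{\q^*}$ to be non-empty. Bigness enters in
Step~2, and without it denominators do occur.

\begin{prop}
Let $f_1,\dots,f_l\in\bbk[\q^*]^\q$, where $l=\ind\q$. If\/ $\Omega_{\q^*}$ is non-empty but not big, then the
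equality in Theorem~\ref{thm:main}{\sf (i)} fails for every $m\ge 1$.
\end{prop}
\begin{proof}
Some irreducible $p\in R_0$ divides all the $l\times l$ minors of $J$. The rows of $J$ are then dependent
over the field of fractions of $R_0/(p)$. So there are $a_1,\dots,a_l\in R_0$, not all divisible by $p$, such
that $p$ divides $\sum a_i\,\dd f_i$. As $F^1=J(\eta_0)\eta_1$, the function $P=\sum (a_i/p)F_i^1$ is a
polynomial. It is $\qm^u$-invariant, because $p$, the $a_i$ and the $F_i^1$ are. By Step~1, the $F_i^j$ with
$j\ge 1$ are algebraically independent over $R_0$. Since some $a_i/p$ is not in $R_0$, it follows that
$P\notin R_0[F_i^j\mid j\ge 1]$.
\end{proof}

\begin{thebibliography}{PPY}

\bibitem[AP]{AP} {\sc T.~Arakawa} and {\sc A.~Premet}. Quantizing Mishchenko--Fomenko subalgebras for
centralizers via affine $W$-algebras, {\it Trans. Moscow Math. Soc.} {\bf 78} (2017), 217--234.

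\bibitem[LSS]{LSS} {\sc A.~Linshaw}, {\sc G.~Schwarz} and {\sc B.~Song}. Jet schemes and invariant theory,
{\it Ann. Inst. Fourier} {\bf 65} (2015), 2571--2599.

\bibitem[MS]{MS} {\sc T.~Macedo} and {\sc A.~Savage}. Invariant polynomials on truncated multicurrent
algebras, {\it J. Pure Appl. Algebra} {\bf 223} (2019), 349--368.

\bibitem[Pa]{Pa} {\sc D.~Panyushev}. Semi-direct products of Lie algebras and their invariants,
{\it Publ. RIMS} {\bf 43} (2007), 1199--1257.

\bibitem[PPY]{PPY} {\sc D.~Panyushev}, {\sc A.~Premet} and {\sc O.~Yakimova}. On symmetric invariants of
centralisers in reductive Lie algebras, {\it J. Algebra} {\bf 313} (2007), 343--391.

\bibitem[PY]{PY} {\sc D.~Panyushev} and {\sc O.~Yakimova}. Takiff algebras with polynomial rings of
symmetric invariants, {\it Transform. Groups} {\bf 25} (2020), 609--624. (Statements are numbered as in
arXiv:1710.03180v1.)

\bibitem[Ra]{Ra} {\sc M.~Ra\"is}. Notes sur la notion d'invariant caract\'eristique, arXiv:0707.0782.

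\bibitem[RT]{RT} {\sc M.~Ra\"is} and {\sc P.~Tauvel}. Indice et polyn\^omes invariants pour certaines
alg\`ebres de Lie, {\it J. Reine Angew. Math.} {\bf 425} (1992), 123--140.

\bibitem[Ta]{Ta} {\sc S.\,J.~Takiff}. Rings of invariant polynomials for a class of Lie algebras,
{\it Trans. Amer. Math. Soc.} {\bf 160} (1971), 249--262.

\bibitem[Ya]{Ya} {\sc O.~Yakimova}. Some semi-direct products with free algebras of symmetric invariants,
arXiv:1510.01093.

\end{thebibliography}

\end{document}
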